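\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loss}{\epsilon_{\mathrm{loss}}}

\begin{document}
\sloppy
\title{Polar Lattices: A Short Walk to the Sphere Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Yan, Ling and Wu that polar lattices achieve the sphere bound under multistage decoding. The proof covers every error exponent $\beta<1/2$ and the quantized construction of the component codes. No polarization theorem is assumed. One induction and one exit-time estimate replace the results on polarization, on its speed, and on its stability under quantization. A Gaussian coupling nests the codes and makes the total rate loss vanish uniformly in the number of levels.
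\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{arikan} reach the capacity of every binary memoryless symmetric (BMS) channel. At length $N$ their error probability decays like $2^{-N^\beta}$ for any $\beta<1/2$ \cite{AT}. They can be designed efficiently by quantizing the bit channels, with a resolution $K$ that need not grow with $N$ \cite{TV,PHTT}.

For lattices on the additive white Gaussian noise (AWGN) channel, the role of capacity is played by the sphere bound \cite{poltyrev}. Forney, Trott and Chung \cite{FTC} showed that a multilevel construction attains it if each level carries a capacity-achieving code. Yan, Ling and Wu \cite{YLW} put polar codes on the levels and obtained explicit AWGN-good lattices; see also \cite{LYLW}. Their argument calls on the construction theorem of Tal and Vardy \cite{TV}, which needs the rate of polarization \cite{AT}, which in turn needs the polarization theorem \cite{arikan}. Moreover, these results concern a fixed channel, whereas the number of levels has to grow. The recent treatment \cite{LYLB} deals with this by invoking the scaling law of \cite{MHU}.

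In this paper, we prove the theorem of \cite{YLW} without any of these results. We walk down the tree of bit channels at random and stop as soon as the Bhattacharyya parameter is close to $0$ or $1$. A long run of squarings forces a stop, so the walk is short and little is lost to quantization. Near $1$ there is almost no capacity left to lose. Near $0$ an induction shows that almost all descendants are good. Finally, the Bhattacharyya parameter of each lattice level is at most the square of the previous one, so only a bounded number of levels matter. The tools are the chain rule and the inequalities of Jensen and Markov.

Parts of the classical route have been simplified before. Polarization was proved without martingale convergence in \cite{alsan,GX}. Tal \cite{tal} gave a short derivation of its rate from almost sure convergence and the strong law of large numbers, and we borrow his device of absorbing a constant factor into the exponent. Escape from an interval by repeated squaring appears in \cite{STA}, and stopped channel processes in \cite{WD}. That quantization does little harm below a good channel is the idea of \cite{TV,PHTT}. The preliminary material is known and is reproved for completeness. It includes the one-step relations \cite{arikan,source}, the use of degradation \cite{korada,YLW}, the generator matrix \cite{LYLB} and the volume calculation \cite{FTC,YLW}. To our knowledge, what is new is the proofs of Lemmas~\ref{lem:fast} and~\ref{lem:loss} and the use of the second relation in Lemma~\ref{lem:nest}.

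Section II recalls Construction D. Section III builds the component codes and bounds their rate loss. Section IV assembles the lattice and proves the theorem. Section V illustrates the choice of parameters, and Section VI concludes. Logarithms are binary and $\oplus$ is addition modulo $2$.

\section{Background on Lattices and Construction D}

Let $X$ be a centered Gaussian variable with variance $\sigma^2$ and density $f$. A lattice $L\subset\mathbb{R}^N$ of fundamental volume $V(L)$ has volume-to-noise ratio (VNR)
\[
\alpha^2(L,\sigma^2)=\frac{V(L)^{2/N}}{2\pi e\sigma^2}.
\]
A sequence of lattices achieves the sphere bound if the VNR tends to $1$ and the block error probability $P_e(L,\sigma^2)$ tends to $0$.

We use the partition chain $\Lambda_\ell=d_\ell\Z$, where $d_\ell=2^{\ell-1}$ and $1\le\ell\le r$. Scaling the lattice and the noise together changes neither $\alpha^2$ nor $P_e$. A fine top lattice for a given noise therefore corresponds to a large $\sigma$ in our normalization.

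Let $N=2^m$ and regard $G=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes m}$ as an integer matrix. Then $\det G=1$ and $G^2\equiv I \pmod 2$. Free sets $\A_1\subseteq\dots\subseteq\A_{r-1}$ of row indices define nested polar codes of rates $\kappa_\ell=|\A_\ell|/N$. Construction D gives the set $L$ of all points
\begin{equation}\label{eq:L}
uG,\qquad u=\sum_{\ell=1}^{r}d_\ell u^{(\ell)},
\end{equation}
where $u^{(r)}\in\Z^N$ and, for $\ell<r$, the vector $u^{(\ell)}\in\{0,1\}^N$ is supported on $\A_\ell$. By nesting, this says exactly that $u_i\in2^{a_i}\Z$, where $a_i$ counts the free sets that miss $i$. Hence $L$ is a lattice, and
\begin{equation}\label{eq:vol}
\frac1N\log V(L)=\frac1N\sum_{i}a_i=\sum_{\ell=1}^{r-1}(1-\kappa_\ell).
\end{equation}

\section{Polar Codes for the Mod-2 Gaussian Channel}

\subsection{Bit Channels and Degradation}

We describe a channel by a pair $W=(B;Y)$ consisting of a random bit and an observation. With $q=\Pr\{B=1\mid Y\}$ and $\zeta=2\sqrt{q(1-q)}$, put
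\begin{gather*}
H(W)=\E\,h_2(q),\qquad Z(W)=\E\,\zeta,\\
P_e(W)=\E\min\{q,1-q\},
\end{gather*}
where $h_2$ is the binary entropy function. Then
\begin{equation}\label{eq:ZH}
P_e(W)\le Z(W),\qquad Z(W)^2\le H(W).
\end{equation}
The first inequality holds pointwise. For the second, $1-h_2(q)$ is a series in positive powers of $(1-2q)^2=1-\zeta^2$, with positive coefficients of sum $1$. Thus $\zeta^2\le h_2(q)$, and Jensen's inequality applies.

Two independent copies of $W$ give
\begin{align*}
W^-&=(B_1\oplus B_2;\,Y_1,Y_2),\\
W^+&=(B_2;\,Y_1,Y_2,B_1\oplus B_2),
\end{align*}
and these satisfy
\begin{equation}\label{eq:step}
\begin{gathered}
H(W^-)+H(W^+)=2H(W),\\
Z(W^+)=Z(W)^2,\quad Z(W^-)\le2Z(W)-Z(W)^2.
\end{gathered}
\end{equation}
The first relation is the chain rule. Given $Y_1,Y_2$, each value of $B_1\oplus B_2$ contributes $\zeta_1\zeta_2/2$ to $Z(W^+)$, which gives the second. For $W^-$ we have $1-2q=(1-2q_1)(1-2q_2)$, so
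\[
\zeta^2=\zeta_1^2+\zeta_2^2-\zeta_1^2\zeta_2^2\le(\zeta_1+\zeta_2-\zeta_1\zeta_2)^2,
\]
the difference being $2\zeta_1\zeta_2(1-\zeta_1)(1-\zeta_2)$. This gives the third.

For a word $v$ over $\{-,+\}$, let $W^v$ result from applying its letters from left to right. Identify a row index $i$ with the word $v$ formed by the $m$ binary digits of $i-1$, most significant first, with $-$ for $0$. If $(\mathbf B;\mathbf Y)$ consists of $N$ independent copies of $W$ and $\mathbf T=\mathbf BG\bmod2$, then
\begin{equation}\label{eq:bit}
(T_i;\,\mathbf Y,T_1,\dots,T_{i-1})=W^v
\end{equation}
up to relabelling the observation. This follows by induction on $m$. Indeed, splitting $\mathbf B$ into halves gives $\mathbf T=((\mathbf B'\oplus\mathbf B'')G',\mathbf B''G')$, where $G'$ is the invertible matrix of the previous order.

Call $W'$ \emph{degraded} with respect to $W$, written $W'\preceq W$, if it has the law of
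\[
(B\oplus\phi(Y,R);\ \psi(Y,R))
\]
for some functions $\phi,\psi$ and some $R$ independent of $(B,Y)$. This relation is transitive. Substituting in the definitions shows that it is preserved by both transforms. Degrading cannot decrease $H$, $Z$ or $P_e$, by Jensen's inequality, since each is the mean of a concave function of $q$ that is symmetric about $1/2$.

\subsection{Symmetry and Capacity of the Levels}

For real $\xi$, let $S(\xi)=(\lfloor\xi\rfloor\bmod2;\ \xi\bmod1)$. We attach to level $\ell$ the pair
\[
W_\ell=(B;Y)=S(X/d_\ell).
\]
It is equivalent to the $\Lambda_\ell/\Lambda_{\ell+1}$ channel used in \cite{YLW}. That channel has a uniform input bit $U$ and output $(U+X/d_\ell)\bmod2$, so it is the pair $(U;\,U\oplus B,Y)$. Adding $U\oplus B$ to its bit recovers $W_\ell$. Conversely, it has the law of $(B\oplus R;\,R,Y)$ for a uniform bit $R$. Each pair is thus degraded with respect to the other, and their bit channels have the same $H$, $Z$ and $P_e$. In particular, level $\ell$ has capacity $1-H(W_\ell)$.

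Let $f_\Lambda(x)=\sum_{\lambda\in\Lambda}f(x+\lambda)$. The differential entropy of $X\bmod\Lambda$ is $h(\Lambda)=-\E\log f_\Lambda(X)$. Since $X\bmod2d_\ell=(X\bmod d_\ell)+d_\ell B$, the chain rule gives
\begin{equation}\label{eq:chain}
H(W_\ell)=h(\Lambda_{\ell+1})-h(\Lambda_\ell).
\end{equation}
Let $\epsilon_1=-h(\Z)$, the capacity of the mod-$\Lambda_1$ channel. At the two ends of the chain,
\begin{equation}\label{eq:ends}
\begin{gathered}
h(\Lambda_r)\le\tfrac12\log2\pi e\sigma^2,\\
\epsilon_1\le\log(1+f(0))\le1/\sigma.
\end{gathered}
\end{equation}
These follow from $f_{\Lambda_r}\ge f$ and $f_\Z\le1+f(0)$. To see the latter, note that $\{f>t\}$ is an interval, so the number of points of $x+\Z$ in it is at most its length plus one. Now integrate over $0<t<f(0)$.

\subsection{Construction of the Component Codes}

A quantizer of resolution $K$ replaces $W$ by some $[W]\preceq W$ whose observation takes at most $K$ values, which corresponds to a BMS channel with $2K$ outputs. We require only that
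\[
H([W])\le H(W)+\delta,\qquad \delta=\delta(K)\to0\ \text{ as }K\to\infty.
\]
For example, add to $B$ its most likely value given $Y$, so that $q\le1/2$. Then record only which of $K$ equal subintervals of $[0,1]$ contains $h_2(q)$. Averaging $q$ over such a cell keeps $h_2(q)$ in the same subinterval, so $\delta=1/K$. Further merging by the greedy entropy rule is also admissible, as it costs $O(1/K)$ \cite[Lemma 1]{PHTT}. Exact computation is the case $K=\infty$, $[W]=W$, $\delta=0$.

The procedure of \cite{TV} starts from $Q_\emptyset=W$ and $z_\emptyset=Z(W)$, and computes
\begin{gather*}
Q_{v\pm}=[Q_v]^\pm,\qquad z_{v+}=z_v^2,\\
z_{v-}=\min\{Z(Q_{v-}),\,2z_v-z_v^2\}.
\end{gather*}
Both $z^2$ and $2z-z^2$ increase on $[0,1]$, so \eqref{eq:step} and induction give
\begin{equation}\label{eq:inv}
Q_v\preceq W^v,\qquad Z(W^v)\le z_v\le Z(Q_v).
\end{equation}
Its output $\overline P(v)=\min\{z_v,P_e([Q_v])\}$ is therefore an upper bound on $P_e(W^v)$.

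\subsection{Rate Loss of the Component Codes}

Put $x_v=\log(1/z_v)\in[0,\infty]$ and $H_v=H(Q_v)\in[0,1]$. By \eqref{eq:ZH}, \eqref{eq:step} and \eqref{eq:inv},
\begin{gather}
x_{v+}=2x_v,\qquad x_{v-}\ge x_v-1,\label{eq:a}\\
1-H_v\le1-4^{-x_v}\le2x_v,\label{eq:b}\\
\tfrac12(H_{v+}+H_{v-})\le H_v+\delta.\label{eq:c}
\end{gather}
Nothing else about channels is used in this subsection.

Fix $0<\beta<\gamma<1/2$. The function
\[
g(s)=2^{\gamma s}\,\frac{2^{-s}+(1-s)^{-s}}2
\]
has $g(0)=1$ and $g'(0)=(\gamma-\frac12)\ln2<0$. We may therefore fix $s\in(0,1)$ with $g(s)\le1$. The first lemma says that a large $x_v$ tends to keep growing.

\begin{lemma}\label{lem:fast}
Let $v$ be a word, $j\ge0$ and $c\ge1/s$. Among the words $w$ of length $j$, the fraction with $x_{vw}\le c\,2^{\gamma j}$ is at most $(c/x_v)^s$.
\end{lemma}

\begin{proof}
We use induction on $j$. The claim is trivial if $x_v\le c$, so let $x_v>c$. For $j=0$ the fraction is then zero. For $j\ge1$, note that $x_{v-}\ge(1-s)x_v$ by \eqref{eq:a}, since $sx_v>1$. Apply the case $j-1$ to $v+$ and $v-$, with $c\,2^\gamma$ in place of $c$. The fraction is at most
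\[
\frac12\Big(\frac{c\,2^\gamma}{2x_v}\Big)^s+\frac12\Big(\frac{c\,2^\gamma}{(1-s)x_v}\Big)^s=g(s)\Big(\frac c{x_v}\Big)^s.\qedhere
\]
\end{proof}

Define the rate loss by
\[
\loss(W)=1-H(W)-\frac1N\big|\{v:|v|=m,\ z_v<2^{-N^\beta}\}\big|,
\]
and let $n=\lfloor(\gamma-\beta)m\rfloor$.

\begin{lemma}\label{lem:loss}
If $n\ge1$, then for every $W$ and every integer $k\ge1$,
\begin{align}
\loss(W)&\le2\min\{x_\emptyset,1/x_\emptyset\}^s,\label{eq:loss1}\\
\loss(W)&\le2^{1-sk}+2k4^k(\delta+1/n).\label{eq:loss2}
\end{align}
\end{lemma}

\begin{proof}
Among the extensions of $v$ to length $m$, let $p_v$ be the fraction with $x\le N^\beta$. Put $D_v=p_v-H_v\le1$, so that $D_\emptyset=\loss(W)$.

Suppose $|v|\le n$. Then $N^\beta\le2^{\gamma(m-|v|)}$, so Lemma~\ref{lem:fast} with $c=1/s$ gives $D_v\le p_v\le(sx_v)^{-s}\le2x_v^{-s}$. Also $D_v\le1-H_v\le2x_v$ by \eqref{eq:b}. Hence
\begin{equation}\label{eq:D}
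D_v\le2\min\{x_v,1/x_v\}^s\qquad(|v|\le n),
\end{equation}
which contains \eqref{eq:loss1}.

Now let $v_j$ consist of the first $j$ of a sequence of independent fair signs. Let $\tau$ be the first $j$ such that $x_{v_j}\notin(2^{-k},2^k)$ or $j=n$. Cut the signs into blocks of length $2k$. A block is all plus with probability $4^{-k}$, and by \eqref{eq:a} the walk cannot survive such a block. Thus $\E\tau\le2k4^k$.

Since $p_v$ is the mean of $p_{v+}$ and $p_{v-}$, \eqref{eq:c} shows that a step lowers $D$ by at most $\delta$ in conditional mean. Summing over the steps taken,
\[
D_\emptyset-\E D_{v_\tau}=\sum_{j<n}\E\big[(D_{v_j}-D_{v_{j+1}})\mathbf 1_{\{\tau>j\}}\big]\le\delta\,\E\tau.
\]
If $\tau<n$, then $D_{v_\tau}\le2^{1-sk}$ by \eqref{eq:D}. The event $\tau=n$ has probability at most $\E\tau/n$. So $\E D_{v_\tau}\le2^{1-sk}+\E\tau/n$, and \eqref{eq:loss2} follows.
\end{proof}

\section{Polar Lattices Achieve the Sphere Bound}

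\subsection{Nested Polar Codes}

One use of a level can simulate two independent uses of the previous level.

\begin{lemma}\label{lem:nest}
$W_\ell\preceq W_{\ell+1}$ and $W_\ell^+\preceq W_{\ell+1}$. In particular, $Z(W_{\ell+1})\le Z(W_\ell)^2$.
\end{lemma}

\begin{proof}
Let $\xi=X/d_{\ell+1}$ have variance $\rho^2$, and write $W_{\ell+1}=S(\xi)=(B;Y)$. Independently, take a centered Gaussian vector $R=(R_1,R_2)$ with variances $3\rho^2$ and covariance $-\rho^2$. Then $\xi+R_1$ and $\xi+R_2$ are uncorrelated, hence independent, and have variance $4\rho^2$. The pairs
\[
S(\xi+R_j)=(B\oplus\phi_j;\,\psi_j),\quad\text{where }(\phi_j;\psi_j)=S(Y+R_j),
\]
are thus independent copies of $W_\ell$. Either copy gives the first relation. Their plus transform is $(B\oplus\phi_2;\,\psi_1,\psi_2,\phi_1\oplus\phi_2)$, which gives the second.
\end{proof}

Run the procedure of Section III-C on each $W_\ell$, and call the results $z_{\ell,v}$ and $\overline P_\ell(v)$. Over words of length $m$, define
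\begin{equation}\label{eq:A}
\A_\ell=\bigcup_{j\le\ell}\{v:\overline P_j(v)<2^{-N^\beta}\}.
\end{equation}
The union guarantees nesting after quantization. It changes nothing when the individual sets are already nested, which by Lemma~\ref{lem:nest} is the case for exact computation. The same lemma gives $P_e(W_\ell^v)\le P_e(W_j^v)\le\overline P_j(v)$ for $j\le\ell$. Therefore, for any exponents $\beta_\ell\le\beta$,
\begin{equation}\label{eq:sand}
\begin{aligned}
z_{\ell,v}<2^{-N^\beta}\ &\Longrightarrow\ v\in\A_\ell\\
&\Longrightarrow\ P_e(W_\ell^v)<2^{-N^{\beta_\ell}}.
\end{aligned}
\end{equation}
From here on we use only nesting and \eqref{eq:sand}.

\subsection{Performance Bounds}

We begin with the error probability. The multistage decoder receives $uG+\mathbf X$, with $u$ as in \eqref{eq:L}. At stage $\ell<r$ it subtracts $\sum_{j<\ell}d_ju^{(j)}G$, divides by $d_\ell$, and applies $S$ to each coordinate. If the earlier stages were correct, it obtains
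\[
(u^{(\ell)}G\oplus\mathbf B;\ \mathbf Y),\quad\text{where }(\mathbf B;\mathbf Y)=S(\mathbf X/d_\ell).
\]
Multiplying the bits by $G$ modulo $2$ gives $u^{(\ell)}\oplus\mathbf T$, with $\mathbf T=\mathbf BG\bmod2$. So it suffices to find $T_1,\dots,T_N$, which successive cancellation does in order. For $i\notin\A_\ell$ it reads off $T_i$, because $u_i^{(\ell)}=0$. For $i\in\A_\ell$ it takes the most likely value given $\mathbf Y,T_1,\dots,T_{i-1}$. By \eqref{eq:bit} and \eqref{eq:sand}, the guess made from the true past is wrong with probability below $2^{-N^{\beta_\ell}}$. The last stage rounds to $d_r\Z^N$, and succeeds if all $|X_i|<d_r/2$.

Let $\Omega$ be the set of noise vectors for which all these guesses are right and all $|X_i|<d_r/2$. When $\mathbf X\in\Omega$, the decoder is correct whichever lattice point was sent. By the union bound,
\begin{multline}\label{eq:Pe}
P_e(L,\sigma^2)\le\Pr\{\mathbf X\notin\Omega\}\\
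\le\sum_{\ell=1}^{r-1}N2^{-N^{\beta_\ell}}+N\Big(1-\int_{-d_r/2}^{d_r/2}f(x)\,dx\Big).
\end{multline}

Next we bound the VNR. The total gap between the capacities and the rates of the levels is
\[
\epsilon_3=\sum_{\ell=1}^{r-1}\big(1-H(W_\ell)-\kappa_\ell\big).
\]
By \eqref{eq:vol} and \eqref{eq:chain}, $\frac1N\log V(L)=\epsilon_3+h(\Lambda_r)+\epsilon_1$. With \eqref{eq:ends}, this gives
\begin{equation}\label{eq:VNR}
\log\alpha^2(L,\sigma^2)\le2(\epsilon_1+\epsilon_3).
\end{equation}

By \eqref{eq:sand}, $\epsilon_3\le\sum_\ell\loss(W_\ell)$. By Lemma~\ref{lem:nest}, the starting value $x_\emptyset=\log(1/Z(W_\ell))$ at least doubles from each level to the next. It therefore lies in $(2^{-k},2^k)$ for at most $2k$ levels, and to these we apply \eqref{eq:loss2}. On either side of that interval, the bounds \eqref{eq:loss1} add up to at most the geometric sum $2^{1-sk}/(1-2^{-s})$. Hence, for $n,k\ge1$,
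\begin{equation}\label{eq:e3}
\epsilon_3\le4\Big(k+\frac1{1-2^{-s}}\Big)2^{-sk}+4k^24^k\Big(\delta+\frac1n\Big).
\end{equation}
Neither $r$ nor $\sigma$ appears on the right. The first term is small for large $k$, and for fixed $k$ the second vanishes as $K,N\to\infty$. By \eqref{eq:ends} and \eqref{eq:VNR}, $\limsup\alpha^2\le1$ as $K,N,\sigma\to\infty$.

The matching lower bound is the usual volume argument \cite{poltyrev}. The translates of $\Omega$ by $L$ are disjoint, so $\Omega$ has volume at most $V(L)$. For $0<t<1$, bounding the Gaussian density outside a ball gives
\[
\Pr\{\mathbf X\in\Omega\}\le\Pr\{\|\mathbf X\|^2<(1-t)N\sigma^2\}+(\alpha^2e^t)^{N/2}.
\]
The first term is at most $2/(t^2N)$ by Chebyshev's inequality. If the right side of \eqref{eq:Pe} tends to zero, then $\liminf\alpha^2\ge e^{-t}$ for every $t$, so $\liminf\alpha^2\ge1$.

These requirements can be met together. Take $\beta_\ell=\beta$, $\sigma=2^{r/2}$ and $2\log m\le r\le N$. Then $\sigma\ge m$, and by the Gaussian tail bound the right side of \eqref{eq:Pe} is at most
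\begin{equation}\label{eq:choice}
rN2^{-N^\beta}+2Ne^{-2^r/32},
\end{equation}
which tends to zero because $2^r\ge m^2$.

We have proved the theorem of \cite{YLW}, in the following form.

\begin{theorem}\label{thm:main}
Fix $0<\beta<1/2$ and let $\beta_\ell\le\beta$. Let $L$ be the polar lattice with free sets \eqref{eq:A}, or with any nested free sets satisfying \eqref{eq:sand}. For all $r,K,N$ and $\sigma$, its error probability under multistage decoding obeys \eqref{eq:Pe}, and its VNR obeys \eqref{eq:VNR}. Whenever $K,N,\sigma\to\infty$ and the right side of \eqref{eq:Pe} tends to zero,
\[
\alpha^2(L,\sigma^2)\to1\quad\text{and}\quad P_e(L,\sigma^2)\to0.
\]
In particular, the lattices given by \eqref{eq:A} achieve the sphere bound as $r,K,N\to\infty$ with $2\log\log N\le r\le N$ and $\sigma=2^{r/2}$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:sand} also holds if level $\ell$ selects its indices by comparing $Z(W_\ell^v)$, $P_e(W_\ell^v)$ or $\overline P_\ell(v)$ with $2^{-N^{\beta_\ell}}$. The theorem thus covers each of these rules whenever it yields nested codes. For the first two with a common exponent, Lemma~\ref{lem:nest} shows that this always happens.
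\end{remark}

\section{Design Example}

Take $\beta=0.3$, $\gamma=1/3$ and $s=1/8$, for which $g(s)<0.996$. Choose $r=m$ and $\sigma=\sqrt N$. For a channel of unit noise variance, this means using the lattice $L/\sqrt N$. By \eqref{eq:choice},
\[
P_e(L,\sigma^2)\le mN2^{-N^{0.3}}+2Ne^{-N/32}.
\]
Given a target gap $\epsilon>0$, choose $k$ so that the first term of \eqref{eq:e3} is at most $\epsilon/8$. With the binning quantizer of Section III-C, take $K\ge32k^24^k/\epsilon$. Then $\log\alpha^2\le\epsilon$ for all large $N$. One resolution $K$ therefore serves all large dimensions, although the number of levels is unbounded.

These constants are far from those needed in practice. The decay of \eqref{eq:e3} in $N$ is also much slower than the polynomial gap to capacity known for a single channel \cite{GX,MHU}. Theorem~\ref{thm:main} needs no such rate.

\section{Conclusions}

The AWGN-goodness of polar lattices follows from the one-step relations \eqref{eq:a}--\eqref{eq:c} and a coupling of adjacent levels. Stopping the tree of bit channels at an exit time treats polarization and quantization together. The resulting bound holds at finite length and is uniform over the partition chain, so no exchange of limits is required.

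\begin{thebibliography}{99}

\bibitem{arikan} E. Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 7, 2009.

\bibitem{AT} E. Ar{\i}kan and E. Telatar, ``On the rate of channel polarization,'' in \emph{Proc. ISIT}, 2009, arXiv:0807.3806.

\bibitem{TV} I. Tal and A. Vardy, ``How to construct polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 10, 2013, arXiv:1105.6164.

\bibitem{PHTT} R. Pedarsani, S. H. Hassani, I. Tal, and E. Telatar, ``On the construction of polar codes,'' in \emph{Proc. ISIT}, 2011, arXiv:1209.4444.

\bibitem{poltyrev} G. Poltyrev, ``On coding without restrictions for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, no. 2, 1994.

\bibitem{FTC} G. D. Forney, M. D. Trott, and S.-Y. Chung, ``Sphere-bound-achieving coset codes and multilevel coset codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, no. 3, 2000.

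\bibitem{YLW} Y. Yan, C. Ling, and X. Wu, ``Polar lattices: Where Ar{\i}kan meets Forney,'' in \emph{Proc. ISIT}, 2013, arXiv:1302.5910.

\bibitem{LYLW} L. Liu, Y. Yan, C. Ling, and X. Wu, ``Construction of capacity-achieving lattice codes: Polar lattices,'' \emph{IEEE Trans. Commun.}, vol. 67, no. 2, 2019, arXiv:1411.0187.

\bibitem{LYLB} L. Liu, J. Yu, S. Lyu, and B. Bai, ``Revisit the AWGN-goodness of polar-like lattices,'' 2025, arXiv:2501.12135.

\bibitem{MHU} M. Mondelli, S. H. Hassani, and R. Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016.

\bibitem{alsan} M. Alsan and E. Telatar, ``A simple proof of polarization and polarization for non-stationary memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 9, 2016.

\bibitem{GX} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 1, 2015, arXiv:1304.4321.

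\bibitem{tal} I. Tal, ``A simple proof of fast polarization,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 12, 2017, arXiv:1704.07179.

\bibitem{STA} E. \c{S}a\c{s}o\u{g}lu, E. Telatar, and E. Ar{\i}kan, ``Polarization for arbitrary discrete memoryless channels,'' 2009, arXiv:0908.0302.

\bibitem{WD} H.-P. Wang and I. Duursma, ``Log-logarithmic time pruned polar coding,'' 2019, arXiv:1905.13340.

\bibitem{source} E. Ar{\i}kan, ``Source polarization,'' in \emph{Proc. ISIT}, 2010.

\bibitem{korada} S. B. Korada, ``Polar codes for channel and source coding,'' Ph.D. dissertation, EPFL, 2009.

\end{thebibliography}
\end{document}
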